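\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{\rm\bf Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\boldsymbol{\mathcal T}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Rho}{\mathsf P}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\De}{\Delta}
\newcommand{\Th}{\Theta}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Conformal curvatures and null helices without Frenet equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Silhan and \v Z\'adn\'\i k expressed the higher conformal curvatures of a
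curve, in any parametrization, by Gram determinants of derived tractors.
We obtain their formula, and its version for null curves in Lorentzian
signature, by a single differentiation modulo the osculating flag.
We also give a short proof of their characterization of conformal null helices,
in which one parallel null tractor replaces a sequence of rescalings.
An example shows that one condition in that characterization has to be read as
a linear dependence, and not just as the vanishing of a Gram determinant.
\end{abstract}

\maketitle

\section{Introduction}
A parametrized curve in a conformal manifold lifts to the standard tractor
bundle, and the derivatives of the lift span a flag of subbundles.
The lift depends on the parameter, but the flag does not.
We show that little more than this is needed for the theorems of \cite{SZ}.
Below we describe the earlier work, say what is simplified, and fix the
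notation.

\subsection{Sources and methods}
Conformal curvatures of curves in conformal Riemannian manifolds go back to
Fialkow \cite{Fi}.
\v Silhan and \v Z\'adn\'\i k \cite{SZ} rebuilt the theory on the tractor
calculus of Bailey, Eastwood and Gover \cite{BEG} and extended it to null curves.
The objects we study and the statements we reprove are theirs;
all our references to \cite{SZ} concern the arXiv version.
Their Gram determinants have since been used in \cite{PZ1,PZ2},
but we know of no other proof of their theorems.

The Euclidean model for the curvature formula is due to Gluck \cite{Gl}, who
wrote curvatures as ratios of lengths of Gram--Schmidt vectors; see also
\cite{Gu} and \cite{Te}.
Our Lemma \ref{heights} is his computation, arranged so that the beginning of
the flag may be degenerate and needs no frame.
The Gram--Schmidt tractors appear in \cite{SZ} too, for the conformal
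arc-length parameter.

The model for null helices is the description of conformal circles by special
metrics in \cite{BE}, by Weyl connections in \cite{FS} and by a parallel
acceleration tractor in \cite{BEG}.
We combine the last of these with the standard fact that a scale singles out a
null tractor.
Apart from the formulas defining the tractor bundle, the proofs of the theorems
quote only the classical construction of the Wilczynski invariants \cite{Wi},
which occur in the statement of Theorem \ref{helix}.

\subsection{Aim and results}
In section \ref{Riem} we prove the main result \cite[Theorem 4.6]{SZ}, the
formula for the higher conformal curvatures (Theorem \ref{main}).
The original proof derives the tractor Frenet equations, uses them inductively
to find the products $K_2\cdots K_i$, converts these to determinants, and passes
to a general parameter by computing the weights of all the determinants.
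The arc-length is prepared beforehand by means of Schwarzian derivatives and
projective parameters.
We compute each curvature directly in the given parameter, with no Frenet
equations, products, count of weights or Schwarzian derivatives.

In section \ref{Null} we prove the other two theorems of that paper.
The characterization of conformal null helices \cite[Theorem 5.8]{SZ} is our
Theorem \ref{helix}.
Here we avoid the recurrences for reparametrized tractors, the explicit
Wilczynski invariants and the successive rescalings of
\cite[Proposition 5.1, Lemma 5.4, Proposition 5.5, Lemma 5.7]{SZ}.
The condition written in \cite{SZ} as $\De_{2r+4}=0$ is used there as a linear
dependence of tractors, and we state it in that form.
Remarks \ref{last}(1) shows exactly when the two readings give the same theorem.
The Lorentzian curvature formula \cite[Theorem 5.14]{SZ} needs no further
work (Theorem \ref{lorentz}).

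\subsection{Notation and conventions}
Let $M$ be a conformal manifold of signature $(p,q)$ and dimension $n=p+q\ge3$.
Let $\Gamma\subset M$ be a smooth regular curve with parameter $t$ and velocity
$U^a$.
All statements are local along $\Gamma$.
Primes denote (covariant) derivatives with respect to $t$, and tildes refer to
another parameter $\tilde t=\ph(t)$ with $\ph'>0$.
A dot denotes the inner product of vectors or of tractors, and
$|W|:=\sqrt{|W\cdot W|}$.

We recall the standard tractor bundle $\cT$ from \cite{BEG}.
A metric $g$ in the conformal class, also called a scale, trivializes densities
and identifies tractors with triples $(\sigma,\mu^a,\rho)$, whose entries are the
top, middle and bottom slots.
For $\hat g=e^{2f}g$ and $\Upsilon=df$, the same tractor is represented by
\begin{equation}\label{rescale}
\big(e^{f}\sigma,\ e^{-f}(\mu^a+\sigma\Upsilon^a),\
e^{-f}(\rho-\Upsilon_c\mu^c-\tfrac12\sigma\Upsilon_c\Upsilon^c)\big).
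\end{equation}
The tractor metric has the quadratic form $\mu_c\mu^c+2\sigma\rho$ and signature
$(p+1,q+1)$.
It is preserved by the tractor connection, which along $\Gamma$ reads
\begin{equation}\label{conn}
(\sigma,\mu^a,\rho)'=
\big(\sigma'-U_c\mu^c,\ \mu'^a+\rho\,U^a+\sigma\,U^c\Rho_c{}^a,\
\rho'-U^c\Rho_{cd}\,\mu^d\big),
\end{equation}
where $\Rho_{ab}$ is the Schouten tensor of $g$.
Both the metric and the connection are conformally invariant.

\section{Conformal curvatures}\label{Riem}
We begin with a lemma valid in any signature and then apply it to conformal
Riemannian manifolds.

\subsection{Osculating flag and heights}
For a section $\bT$ of $\cT$ along $\Gamma$, put
\[
\bT_j:=\tfrac{d^j}{dt^j}\bT,\qquad
\cF_j:=\langle\bT_0,\dots,\bT_{j-1}\rangle,\qquad
\De_j:=\det\operatorname{Gram}(\bT_0,\dots,\bT_{j-1}).
\]
(Our $\bT_{j+1}$ is denoted by $\bU^{(j)}$ in \cite{SZ}.)
If $\De_j$ vanishes nowhere, then $\cF_j$ is a nondegenerate subbundle, and
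derivatives of its sections lie in $\cF_{j+1}$.
In that case we define the \emph{height} $\bV_j$ by
\[
\bV_j\equiv\bT_j \mod\cF_j,\qquad \bV_j\perp\cF_j .
\]

\begin{lemma}\label{heights}
Suppose that $\De_j$ vanishes nowhere.
\begin{enumerate}[(i)]
\item $\De_{j+1}=\De_j\,(\bV_j\cdot\bV_j)$.
\item If $\tilde t=\ph(t)$ and $\wt\bT=\lambda\bT$ for a positive function
$\lambda$, then $\wt\cF_j=\cF_j$ and $\wt\bV_j=\lambda\ph'^{-j}\bV_j$.
\item If $\bV_j$ and $\bV_{j+1}$ have positive squares, then the unit tractors
$\bU_i:=\bV_i/|\bV_i|$ satisfy
\[
\bU_j'\cdot\bU_{j+1}=\frac{|\bV_{j+1}|}{|\bV_j|}
=\frac{\sqrt{\De_j\De_{j+2}}}{|\De_{j+1}|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $\bT_j$ by $\bV_j$ keeps the determinant and makes the Gram matrix
block diagonal.

(ii) By the chain and Leibniz rules,
$\wt\bT_i\equiv\lambda\ph'^{-i}\bT_i \bmod\cF_i$ for all $i$.

(iii) Differentiating $\bU_j\equiv\bT_j/|\bV_j| \bmod\cF_j$ gives
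$\bU_j'\equiv\bV_{j+1}/|\bV_j| \bmod\cF_{j+1}$.
Take the product with $\bU_{j+1}$, which is orthogonal to $\cF_{j+1}$, and
use (i).
\end{proof}

\subsection{Arc-length and curvatures}\label{curv}
Let the signature be $(n,0)$.
The \emph{canonical lift} of $\Gamma$ is $\bT:=(0,0,u^{-1})$, where $u:=|U|$.
It is independent of the scale by \eqref{rescale}, and $\wt\bT=\ph'\bT$.
Since $\bT_1=(0,u^{-1}U^a,*)$, we have
\[
\bT_0\cdot\bT_0=\bT_0\cdot\bT_1=0,\qquad
\bT_1\cdot\bT_1=1,\qquad
\bT_0\cdot\bT_2=-1,
\]
the last relation by differentiating $\bT_0\cdot\bT_1=0$.
Thus $\De_3=-1$.
As $\cT$ has just one negative direction, $\cF_3^\perp$ is positive definite.

The curve is \emph{generic} if $\bT_0,\dots,\bT_{n+1}$ are linearly independent
at each point.
Then $\bV_3,\dots,\bV_{n+1}$ are nowhere zero sections of $\cF_3^\perp$, and
$\De_3,\dots,\De_{n+2}$ are negative by Lemma \ref{heights}(i).
By Lemma \ref{heights}(ii) with $\lambda=\ph'$, the 1-form and the unit tractors
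\begin{equation}\label{ds}
ds:=|\bV_3|^{1/2}\,dt=\sqrt[4]{-\De_4}\;dt,\qquad
\bU_j:=\bV_j/|\bV_j|\quad(j=3,\dots,n+1)
\end{equation}
do not depend on the parameter.
The function $s$ is the \emph{conformal arc-length}.

The tractor Frenet frame of \cite[subsections 4.1, 4.2]{SZ} is defined in the
parameter $s$.
It consists of a certain basis of $\cF_3$, followed by the Gram--Schmidt
orthonormalization of $\bT_3,\dots,\bT_{n+1}$ against that basis.
Its members after the first three are therefore the tractors \eqref{ds}.
The \emph{higher conformal curvatures} are by definition
\[
K_i:=\frac{d\bU_{i+1}}{ds}\cdot\bU_{i+2},\qquad i=2,\dots,n-1 .
\]

\begin{theorem}[{\cite[Theorem 4.6]{SZ}}]\label{main}
For a generic curve in a conformal Riemannian manifold and for any parameter
on it,
\[
K_i=\frac{\sqrt{\De_{i+1}\De_{i+3}}}{-\De_{i+2}\sqrt[4]{-\De_4}},
\qquad i=2,\dots,n-1 .
\]
\end{theorem}

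\begin{proof}
Apply Lemma \ref{heights}(iii) with $j=i+1$ and divide by
$ds/dt=\sqrt[4]{-\De_4}$.
\end{proof}

\begin{remarks}
(1)
The formula for a single $K_i$ needs only the independence of
$\bT_0,\dots,\bT_{i+2}$.

(2)
Replacing $t$ by $-t$ changes $ds$ to $-ds$ and $\bU_j$ to $(-1)^j\bU_j$.
So the orientation of the curve has no effect on $K_i$.
\end{remarks}

\section{Null curves}\label{Null}
Now the signature is arbitrary.
As in \cite{SZ}, the curve is \emph{$r$-null} if $U,\dots,U^{(r-1)}$ are null
and $U^{(r)}$ is nowhere null.
(The linear independence of these vectors, also required there, follows from
Lemma \ref{alt}.)
We allow $r=0$ and write throughout
\[
k:=2r+3 .
\]

\subsection{The lift and its relations}\label{lift}
Let $W$ be a vector or tractor field along $\Gamma$.
We say that the product $W^{(i)}\cdot W^{(j)}$ has \emph{level} $i+j$.
All the relations we need come from the following familiar rule,
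cf.\ \cite[subsection 2.1]{SZ}.

\begin{lemma}\label{alt}
Suppose that the products of level $d-1$ are constant.
Then those of level $d$ vanish if $d$ is odd, and are given by
$W^{(i)}\cdot W^{(d-i)}=(-1)^{m-i}\,W^{(m)}\cdot W^{(m)}$ if $d=2m$.
In particular, if $W,\dots,W^{(m-1)}$ are null, then all products of level less
than $2m$ vanish.
\end{lemma}

\begin{proof}
Differentiation gives $W^{(i+1)}\cdot W^{(j)}=-W^{(i)}\cdot W^{(j+1)}$ for
$i+j=d-1$, so the products of level $d$ alternate.
For odd $d$, the two middle ones are also equal, hence zero.
The last claim follows by induction on the level.
\end{proof}

Suppose that $U,\dots,U^{(j-1)}$ are null in some scale, and let
$\bX=(0,0,\rho)$.
By \eqref{conn} and Lemma \ref{alt}, we get inductively
$\bX^{(i+1)}=(0,\rho\,U^{(i)}+\cdots,*)$ for $i\le j$, where the dots stand for a
combination of $U,\dots,U^{(i-1)}$.
Hence
\begin{equation}\label{square}
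\bX^{(j+1)}\cdot\bX^{(j+1)}=\rho^2\,U^{(j)}\cdot U^{(j)} .
\end{equation}
The left side is conformally invariant.
By induction on $j$, the property of being $r$-null is thus independent of the
scale, and so is the \emph{canonical lift}
\[
\bT:=(0,0,u^{-1}),\qquad u:=|U^{(r)}| .
\]
Under a reparametrization, $\wt U^{(j)}=\ph'^{-j-1}U^{(j)}+\cdots$, so the curve
stays $r$-null and $\wt\bT=\ph'^{\,r+1}\bT$.

By \eqref{square}, the tractors $\bT_0,\dots,\bT_r$ are null and
$\epsilon:=\bT_{r+1}\cdot\bT_{r+1}=\pm1$.
With $\alpha:=\bT_{r+2}\cdot\bT_{r+2}$, Lemma \ref{alt} gives
\begin{equation}\label{rel}
\bT_i\cdot\bT_j=
\begin{cases}
0,&\text{for $i+j<k-1$ or $i+j=k$},\\
(-1)^{r+1-i}\,\epsilon,&\text{for $i+j=k-1$},\\
(-1)^{r-i}\,\alpha,&\text{for $i+j=k+1$}.
\end{cases}
\end{equation}
A parameter for which $\alpha$ vanishes identically is called
\emph{projective}.

From \eqref{rel} we see that $\De_k=\pm1$.
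The orthogonal complement of $\bT_{r+1}$ in $\cF_k$ has rank $2r+2$ and contains
the totally null subbundle $\cF_{r+1}$, so its signature is $(r+1,r+1)$.
Consequently, $\cN:=\cF_k^\perp$ has signature
\begin{equation}\label{sign}
(p-r-1,\,q-r)\quad\text{if }\epsilon=1,\qquad
(p-r,\,q-r-1)\quad\text{if }\epsilon=-1 .
\end{equation}

\subsection{Wilczynski invariants}\label{wil}
The height $\bV_k$ is a section of $\cN$.
It vanishes exactly where $\bT_0,\dots,\bT_k$ are linearly dependent.
Since $\bT_0,\dots,\bT_{k-1}$ are independent, there is a unique operator
\[
L=\tfrac{d^k}{dt^k}+q_{k-1}\tfrac{d^{k-1}}{dt^{k-1}}+\dots+q_0
\qquad\text{such that}\qquad L\bT=\bV_k .
\]

\begin{lemma}\label{coef}
We have $q_{k-1}=0$ and $q_{k-2}=\epsilon\alpha$.
For a projective parameter, also $q_{k-3}=0$.
Under a reparametrization, $\wt L=\ph'^{-r-2}\circ L\circ\ph'^{-r-1}$.
\end{lemma}

\begin{proof}
By \eqref{rel}, the first two claims are the equations $\bT_0\cdot L\bT=0$ and
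$\bT_1\cdot L\bT=0$.
If $\alpha=0$, the products of the odd level $k+2$ vanish by Lemma \ref{alt},
and $\bT_2\cdot L\bT=0$ becomes $q_{k-3}=0$.
The operator $\ph'^{-r-2}\circ L\circ\ph'^{-r-1}$ is monic of order $k$ in
$d/d\tilde t$.
It sends $\wt\bT$ to $\ph'^{-r-2}\bV_k$, which is $\wt\bV_k$ by
Lemma \ref{heights}(ii).
\end{proof}

As $r+1=\frac{k-1}2$, this is the classical transformation law for linear
equations of order $k\ge3$ with $q_{k-1}=0$.
We recall two facts about such equations from \cite[ch.~II, \S4]{Wi}, see also
\cite[section 2]{Do}.
\begin{enumerate}[(W1)]
\item Locally, some reparametrization achieves $q_{k-2}=0$
(the Laguerre--Forsyth form).
\item The Wilczynski invariants $\Th_3,\dots,\Th_k$ satisfy
$\wt\Th_j=\ph'^{-j}\Th_j$.
In the Laguerre--Forsyth form, $\Th_j$ is a nonzero constant multiple of
$q_{k-j}$ plus a linear combination of derivatives of the $q_i$ with
$k-j<i\le k-3$.
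\end{enumerate}
The invariants $\Th_j$ of the curve are, by definition, those of $L$.
By (W1) and Lemma \ref{coef}, projective parameters exist.
For such a parameter $q_{k-1}=q_{k-2}=q_{k-3}=0$, so the triangular shape in
(W2) shows that
\begin{equation}\label{trivial}
\Th_4=\dots=\Th_k=0\qquad\Longleftrightarrow\qquad L=\tfrac{d^k}{dt^k}.
\end{equation}

\subsection{Conformal null helices}
Suppose that a scale satisfies $u=1$ and $U^c\Rho_{ca}=0$ along $\Gamma$.
Then \eqref{conn} gives $\bT_1=(0,U,0)$ and $(*,\mu,0)'=(*,\mu',0)$.
Therefore
\begin{equation}\label{good}
\bT_0=(0,0,1),\qquad \bT_j=(*,U^{(j-1)},0)\quad\text{for all }j\ge1,\qquad
\bT_k=(0,U^{(k-1)},0),
\end{equation}
where the top slot of $\bT_k$ vanishes because it equals $\bT_0\cdot\bT_k$.

\begin{theorem}[{cf.\ \cite[Theorem 5.8]{SZ}}]\label{helix}
The following properties of an $r$-null curve are locally equivalent:
\begin{enumerate}[(a)]
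\item $\bT_{2r+3}=0$ for some, equivalently every, projective parameter;
\item $\bT_0,\dots,\bT_{2r+3}$ are linearly dependent at each point and
$\Th_4=\dots=\Th_{2r+3}=0$ for some, equivalently every, parameter;
\item for some parameter and some metric in the conformal class,
$U^{(r)}\cdot U^{(r)}=\pm1$, $U^{(2r+1)}=0$ and $U^c\Rho_{ca}=0$.
\end{enumerate}
If $\cN$ is definite or zero, the linear dependence in (b) is equivalent to
$\De_{2r+4}=0$.
\end{theorem}

\begin{proof}
Condition (b) is independent of the parameter by Lemma \ref{heights}(ii) and
(W2).
In any projective parameter it says, by \eqref{trivial}, that $L\bT=0$ and
$L=d^k/dt^k$.
This is the same as $\bT_k=0$, so (a) and (b) are equivalent.
The last sentence of the theorem follows from $\De_{k+1}=\pm\bV_k\cdot\bV_k$.

Assume (c).
Then $\bT_k=0$ by \eqref{good}, and the parameter is projective because
$\alpha=\pm\bT_1\cdot\bT_k$.

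Assume (a).
Then $\bY:=\pm\bT_{k-1}$ is parallel, and by \eqref{rel} we may choose the sign
so that $\bY\cdot\bT=1$.
This means that the top slot of $\bY$ is $u$ in every scale.
Moreover, $\bY$ is null: in a parallel frame, $\bT$ is a polynomial in $t$ whose
leading coefficient is a nonzero multiple of $\bY$, and $\bT\cdot\bT=0$.

Write $\bY=(u,\mu^a,\rho)$ in a scale $g$.
The top slot of $\bY'=0$ says that $u'=U^c\mu_c$.
Take coordinates $(t,x^2,\dots,x^n)$ in which $\Gamma$ is the $t$-axis, and put
\[
f:=-\ln u(t)-u(t)^{-1}\sum_{i=2}^n\mu_i(t)\,x^i .
\]
Along $\Gamma$ we have $e^fu=1$ and $\nabla_af=-u^{-1}\mu_a$.
By \eqref{rescale}, in the scale $e^{2f}g$ the tractor $\bY$ has top slot $1$ and
middle slot $0$.
Being null, it equals $(1,0,0)$.
In this scale $u=1$, and $\bY'=0$ reads $U^c\Rho_{ca}=0$.
So \eqref{good} applies and identifies $U^{(2r+1)}$ with the middle slot of
$\bT_{k-1}=\pm\bY$, which is zero.
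Thus (c) holds.
\end{proof}

These curves are the \emph{conformal $r$-null helices} of \cite{SZ};
for $r=0$ they are the conformal circles.

\begin{remarks}\label{last}
(1)
Whenever the signature \eqref{sign} is indefinite, the linear dependence in (b)
cannot be weakened to $\De_{2r+4}=0$.
For $r=0$ this is noted in \cite[Remarks 2.4, 3.4(2)]{SZ}, but for $r\ge1$ the
two conditions are identified there.
To separate them, take vectors $e_0,\dots,e_{2r}$ in flat $\R^{p,q}$ with
$e_i\cdot e_j=(-1)^{r-i}\epsilon\,\delta_{i+j,2r}$.
Their orthogonal complement has signature \eqref{sign}, so it contains a null
vector $\nu\ne0$.
Consider the curve
\[
x(t)=\sum_{i=0}^{2r}\frac{t^{i+1}}{(i+1)!}\,e_i+\frac{t^k}{k!}\,\nu .
\]
The shift $A$ given by $Ae_i=e_{i+1}$, $Ae_{2r}=0$ is skew, and
$U^{(i)}\equiv\exp(tA)\,e_i \bmod\nu$ for $i\le2r$.
Hence $U^{(i)}\cdot U^{(i)}=e_i\cdot e_i$, so the curve is $r$-null with $u=1$.
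By \eqref{good}, $\bT_k=(0,\nu,0)$, and this tractor is orthogonal to all
$\bT_j$.
Thus $\bV_k=\bT_k$ is null and $L=d^k/dt^k$, so that $\De_{2r+4}$ and all $\Th_j$
vanish.
Yet $\bV_k\ne0$, so (a)--(c) fail.
For $r=1$, this happens already in signature $(3,2)$.

(2)
It is suggested in \cite[Remarks 5.6(2)]{SZ}, from computed cases, that the
equation $Ly=0$ is self-adjoint.
This is true for every $r$-null curve, by the usual argument for self-dual
curves, cf.\ \cite[Proposition 2.6]{HSZ}.
Put $\eta:=\bT_0\cdot\bT_{k-1}=\pm1$.
For a function $y$, let $\bZ_y$ be the section of $\cF_k$ with
$\bZ_y\cdot\bT_j=y^{(j)}$ for $j<k$.
Differentiating, we get $\bZ_y'\cdot\bT_j=0$ for $j<k-1$ and, because
$\bZ_y\perp L\bT$, also $\bZ_y'\cdot\bT_{k-1}=Ly$.
By \eqref{rel}, this means $\bZ_y'\equiv\eta\,(Ly)\,\bT\bmod\cN$.
Hence
\[
(\bZ_y\cdot\bZ_z)'=\eta\,(z\,Ly+y\,Lz)
\]
for all functions $y$ and $z$, so the formal adjoint of $L$ is $-L$.
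\end{remarks}

\subsection{Lorentzian signature}
Let the signature be $(n-1,1)$ with $n\ge4$, and let $r=1$, so that $k=5$.
By subsection \ref{lift}, necessarily $\epsilon=1$, the bundle $\cF_5$ has
signature $(3,2)$, $\De_5=1$, and $\cN$ is positive definite.
In particular, Theorem \ref{helix} holds with the condition $\De_6=0$.

If $\bT_0,\dots,\bT_{n+1}$ are linearly independent, that is, if the curve is
generic, then $\De_5,\dots,\De_{n+2}$ are positive by Lemma \ref{heights}(i).
By Lemma \ref{heights}(ii) with $\lambda=\ph'^2$, the \emph{conformal
pseudo-arc-length} element $ds:=|\bV_5|^{1/3}dt=\sqrt[6]{\De_6}\,dt$ and the
tractors $\bU_j:=\bV_j/|\bV_j|$, $j\ge5$, are independent of the parameter.
The Frenet frame of \cite[subsection 5.4]{SZ} consists of a basis of $\cF_5$
followed by these tractors, and the higher conformal curvatures are
$K_i:=\frac{d\bU_{i+2}}{ds}\cdot\bU_{i+3}$.

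\begin{theorem}[{\cite[Theorem 5.14]{SZ}}]\label{lorentz}
For a generic null curve in Lorentzian signature and for any parameter on it,
\[
K_i=\frac{\sqrt{\De_{i+2}\De_{i+4}}}{\De_{i+3}\sqrt[6]{\De_6}},
\qquad i=3,\dots,n-2 .
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{heights}(iii) with $j=i+2$ and divide by
$ds/dt=\sqrt[6]{\De_6}$.
\end{proof}

\end{document}
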